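\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathrm d}
\renewcommand{\i}{\mathrm i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\ep}{\epsilon}
\newcommand{\ma}{\mathcal A}
\newcommand{\mh}{\mathcal H}
\newcommand{\mk}{\mathcal K}

\begin{document}
\title{Timelike Liouville field theory on the Lorentzian cylinder for all couplings and charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee recently constructed Lorentzian correlators for timelike Liouville theory on the cylinder, in the integer screening sector. They are functions defined off the light cones for charges with $\Re\alpha>-1/(2b)$, and they were smeared only for couplings $b<1/\sqrt2$ and finitely many charges. We remove these restrictions. For every $b>0$ and all complex charges, the analytically renormalized correlators continue along every path that avoids the complex light cones, and their Lorentzian boundary values are distributions that satisfy locality. For real charges these distributions are tempered and obey the spectrum condition. We then realize the fields on a Krein space, with strongly continuous translations and the Reeh--Schlieder property. For the theory generated by all the fields $e^{2nb\phi}$, $n\in\Z$, the spectrum of the Hamiltonian is exactly $\{\pi(2b^2n^2+N):n,N=0,1,2,\dots\}$, and the vacuum form is indefinite for every $b$.

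\medskip
\noindent{\scriptsize{\it Key words and phrases.} Timelike Liouville field theory, Wightman distributions, Krein space, spectrum condition.}

\noindent{\scriptsize{\it 2020 Mathematics Subject Classification.} 81T08, 81T05, 81T40, 46C20.}
\end{abstract}

\tableofcontents

\section{Introduction}

Timelike Liouville field theory differs from ordinary Liouville theory in the sign of its kinetic term, and is studied as a model of two-dimensional quantum gravity with positive curvature. Reflection positivity is not available for it. Each property of the Lorentzian theory must therefore be extracted directly from the correlators.

Chatterjee \cite{C} carried out such a construction on the cylinder, in the sector where the number of screening charges is an integer. His main theorem continues the Euclidean correlators of the fields $e^{2\alpha\phi}$, with $\Re\alpha>-1/(2b)$, to Lorentzian configurations in which no two points are lightlike separated. For $b<1/\sqrt2$ and the finitely many $\alpha\in b\Z$ with $|\alpha|<1/\sqrt2$, he shows that the resulting functions are locally integrable, and builds from them a local net on a locally convex space. He leaves open the spectrum condition, the generator of time translations, additivity, the Reeh--Schlieder and time-slice properties, and the indefiniteness of the vacuum form for $b\ge8^{-1/2}$.

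Our first result removes the condition on the charges and the light cone condition from his main theorem. For all $b$ and all charges, the Lorentzian correlators exist as distributions on the whole configuration space. They are real analytic off the light cones, they satisfy locality, and they agree with those of \cite{C} wherever the latter are defined. Distributions cannot be avoided, since local integrability fails as soon as $|\alpha|\ge1/\sqrt2$.

Our second result settles the questions listed above, except for the time-slice property, at every coupling. The vacuum form is indefinite, so the state space cannot be a Hilbert space. We show that it can be taken to be a Krein space, on which the Hamiltonian has an explicit nonnegative spectrum. The estimate behind this is that the order of a correlator in its first few variables is bounded independently of the remaining insertions, and hence of the number of screening charges.

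The other rigorous work on this model that we know of is Euclidean. It includes \cite{C25,C26} and the constructions of imaginary Liouville theory in \cite{GKR,UGRS}. Xiao and Xie \cite{XX} construct the Euclidean semigroup of the compactified theory and its non-self-adjoint generator, for couplings corresponding to $b<1/\sqrt2$. Cercl\'e and Usciati \cite{CU} prove Ward identities for the non-compactified theory, assuming a conjecture on the zero mode. Wightman fields for other two-dimensional conformal theories are constructed in \cite{AGT} and, in the non-unitary chiral case, in \cite{CRTT}.

Several of our tools are classical. The integrals are those of Dotsenko and Fateev \cite{DF}. The existence of meromorphic continuations for such integrals goes back to \cite{At}; see \cite{Ao,Ne,Su} for Selberg-type integrals. Taking a finite part at a pole is Speer's analytic renormalization \cite{Sp}, and continuing an integral by an isotopy of its cycle is the method of \cite{FFLP}. Our contribution at this stage is a form of these methods that gives estimates up to the Lorentzian boundary. The Krein space framework is that of Morchio and Strocchi \cite{MS}, and the weights in our majorant are chosen as in \cite{AGW}.

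Section~\ref{sec:results} states the results. Section~\ref{sec:cont} constructs the analytic continuation. Section~\ref{sec:lor} treats boundary values, locality and the spectrum condition. Section~\ref{sec:quant} constructs the state space. Two auxiliary lemmas are proved in the appendix.

\section{Results}\label{sec:results}

We write $\N=\{0,1,2,\dots\}$ and $\hat h(E)=\int h(t)e^{\i Et}\,\dd t$. The letter $K$ denotes constants that may change from line to line.

\subsection{Description of the model}

Let $M=\R\times(\R/2\Z)$ and $b,\mu>0$. The formal action is
\[
\frac1{4\pi}\int_M\bigl\{-(\partial_t\phi)^2+(\partial_x\phi)^2-4\pi\mu e^{2b\phi}\bigr\}\,\dd t\,\dd x,
\]
and the observables are the vertex operators $V_\alpha=e^{2\alpha\phi}$. The screening number of $\ba=(\alpha_1,\dots,\alpha_k)$ is $w=-(\alpha_1+\dots+\alpha_k)/b$.

For a point with Euclidean time $\tau_j$ and position $x_j$, put
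\[
\zeta_j=\pi(\tau_j+\i x_j),\qquad\tilde\zeta_j=\pi(\tau_j-\i x_j).
\]
Let $\mathcal C=\C/2\pi\i\Z$ and $\sh\zeta=2\sinh(\zeta/2)$. By \cite[Theorem 2.1]{C}, if $w\in\N$ and $\Re\alpha_j>-1/(2b)$ for all $j$, the Euclidean correlator is
\begin{equation}\label{eq:euc}
C=\frac{(-\mu)^w}{\pi^{2w}w!}\prod_{i<j}|\sh(\zeta_j-\zeta_i)|^{2a_ia_j/\gamma}
\int_{\mathcal C^w}\prod_{j,l}|\sh(u_l-\zeta_j)|^{2a_j}\prod_{l<l'}|\sh(u_l-u_{l'})|^{2\gamma}\prod_l\dd^2u_l,
\end{equation}
where $a_j=2b\alpha_j$ and $\gamma=2b^2$. It vanishes if $w$ is a negative integer. We take \eqref{eq:euc} as our starting point, and set all correlators equal to zero when $w\notin\N$.

\subsection{Euclidean correlators and their continuation}

Fix $k\ge1$ and $w\in\N$, and regard $a=(a_1,\dots,a_k)$ and $\gamma$ as independent complex parameters in the convex domain
\[
\mathcal P=\Bigl\{(a,\gamma):\ \Re\gamma>0,\ \ \kappa:=-\Re\Bigl(\sum_ja_j+(w-1)\gamma\Bigr)>0\Bigr\}.
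\]
The physical parameters lie in $\mathcal P$, since for them $\kappa=\gamma$. The integral \eqref{eq:euc} converges on the nonempty open subset $\mathcal P_0$ where $\Re a_j>-1$ for all $j$. Put
\[
\lambda_m(a_j,\gamma)=m(a_j+1)+\tfrac12m(m-1)\gamma,\qquad
\Pi(a,\gamma)=\prod_{j=1}^k\prod_{m=1}^w\Gamma(\lambda_m(a_j,\gamma)).
\]
When $\tau_j$ and $x_j$ are complex, $\zeta_j$ and $\tilde\zeta_j$ are independent. The complement of the complex light cones is
\[
X_k=\{(\zeta,\tilde\zeta)\in\C^{2k}:\ \zeta_i-\zeta_j\notin2\pi\i\Z\text{ and }\tilde\zeta_i-\tilde\zeta_j\notin2\pi\i\Z\text{ for }i\ne j\}.
\]
We call a point of $X_k$ Euclidean if all $\tau_j,x_j$ are real.

\begin{thm}[Analytic continuation]\label{thm:cont}
The function $C/\Pi$ extends holomorphically to the product of $\mathcal P$ with a neighborhood of the Euclidean points in $X_k$. It continues analytically along every piecewise smooth path in $X_k$ that starts at a Euclidean point, and remains holomorphic on all of $\mathcal P$ in the parameters.
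\end{thm}

This is proved in \S\ref{sec:cont}. For any $b>0$ and any $\ba\in\C^k$ with $w\in\N$, we define
\begin{equation}\label{eq:ren}
C_\ba=\int_{[0,1]^k}C\big|_{\gamma=2b^2,\ a_j=2b\alpha_j+\delta e^{2\pi\i\theta_j}}\,\dd\theta_1\cdots\dd\theta_k .
\end{equation}
For small $\delta>0$ this is the constant term of a Laurent series, so it does not depend on $\delta$. A pole can be present only if some $\alpha_j$ lies in the discrete set
\[
\Bigl\{-\frac1{2b}\Bigl(1+(m-1)b^2+\frac nm\Bigr):\ m\ge1,\ n\in\N\Bigr\}.
\]
This set does not meet $b\Z$ when $b^2$ is irrational. Away from it, $C_\ba$ is simply the analytic continuation in $(b,\ba)$ of the correlator of \cite{C}.

\subsection{Lorentzian correlators}

Let the $x_j$ be real and write $\tau_j=\eta_j+\i t_j$. The ordered tube $\eta_1<\dots<\eta_k$ is a convex subset of $X_k$. Continuation from its Euclidean points therefore gives a single-valued function on it, which we still call $C_\ba$. By the identity theorem, this function is translation invariant and $2$-periodic in each $x_j$. Put
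\[
\ep_r=\eta_{r+1}-\eta_r\quad(1\le r<k),\qquad T=1+\max_j|t_j|.
\]

\begin{thm}[Lorentzian correlators]\label{thm:main}
Let $b>0$ and $\ba\in\C^k$.
\begin{enumerate}
\item For every $f\in C_c^\infty(M^k)$ the limit
\[
W_\ba(f)=\lim_{\ep_1,\dots,\ep_{k-1}\downarrow0}\int_{M^k}C_\ba(\eta_1+\i t_1,x_1;\dots;\eta_k+\i t_k,x_k)\,f\,\dd t\,\dd x
\]
exists, and $W_\ba$ is a translation invariant distribution.
\item On the set where $(t_i-t_j)\pm(x_i-x_j)\notin2\Z$ for all $i\ne j$, the pointwise limit $C^{\mathrm L}_\ba$ exists, is real analytic, and represents $W_\ba$. If $C^{\mathrm L}_\ba$ is locally integrable on $M^k$, it represents $W_\ba$ on all of $M^k$.
\item For real charges $W_\ba$ is tempered. More precisely, for each $r$ let $\nabla_r$ be either one of $\sum_{j>r}\partial_{t_j}$ and $-\sum_{j\le r}\partial_{t_j}$. Then
\begin{equation}\label{eq:order}
|W_\ba(f)|\le K\sum_{0\le n_r\le N_r+1}\int_{M^k}T^N\,|\nabla_1^{n_1}\cdots\nabla_{k-1}^{n_{k-1}}f|\,\dd t\,\dd x .
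\end{equation}
Here $K$ and $N$ do not depend on $f$, and the integer $N_r$ depends only on $b$, $r$ and $\alpha_1,\dots,\alpha_{r+1}$.
\end{enumerate}
\end{thm}

The proof is in \S\ref{sec:bv}. If $\Re\alpha_j>-1/(2b)$ for all $j$, then $C^{\mathrm L}_\ba$ is the function of \cite[Theorem 2.2]{C}, by uniqueness of analytic continuation.

\subsection{Locality and the spectrum condition}

Two points $(t,x),(s,y)\in M$ are spacelike separated if $|t-s|<\operatorname{dist}(x-y,2\Z)$.

\begin{thm}[Locality]\label{thm:loc}
Let $b>0$ and $\ba\in\C^k$. Suppose that the $p$th and $(p+1)$th points are spacelike separated throughout the support of $f\in C_c^\infty(M^k)$. Then $W_\ba(f)=W_{\ba'}(f')$, where $\ba'$ and $f'$ are obtained by exchanging these two charges and these two arguments.
\end{thm}

\begin{thm}[Spectrum condition]\label{thm:spec}
Let $b>0$, let $\ba\in\R^k$ have $w\in\N$, and let $1\le r<k$. For $f\in C_c^\infty(M^k)$, let $f_{t,y}$ be the translate of $f$ by $(t,y)$ in each of its last $k-r$ arguments. For $\ell\in\Z$ put
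\[
h_\ell(t)=\frac12\int_{-1}^1W_\ba(f_{t,y})\,e^{\i\pi\ell y}\,\dd y .
\]
Then $h_\ell$ is polynomially bounded, and $\hat h_\ell$ is supported in
\begin{equation}\label{eq:set}
\bigl\{\pi\bigl(2(\alpha_1+\dots+\alpha_r+mb)^2+|\ell|+2n\bigr):\ m\in\{0,\dots,w\},\ n\in\N\bigr\}.
\end{equation}
\end{thm}

In particular, the energy is at least the absolute value of the momentum $\pi\ell$. The intermediate charges in \eqref{eq:set} are those expected from the Coulomb gas fusion rule; see \cite[\S4.3]{Ri}. The two theorems are proved in \S\ref{sec:loc} and \S\ref{sec:spec}.

\subsection{Two exact calculations}

\paragraph{The neutral two-point function.}
For real $\alpha\ne0$, the pair $(-\alpha,\alpha)$ has $w=0$. Writing $(t,x)$ for the difference of the two points, the binomial series gives
\begin{equation}\label{eq:two}
W_{-\alpha,\alpha}=\sum_{n,n'\in\N}\frac{(2\alpha^2)_n(2\alpha^2)_{n'}}{n!\,n'!}\,e^{-\i\pi(2\alpha^2+n+n')t-\i\pi(n-n')x},
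\end{equation}
where $(\cdot)_n$ is the rising factorial. Thus every point of \eqref{eq:set} occurs. Also
\[
|C^{\mathrm L}_{-\alpha,\alpha}|=\bigl|4\sin\tfrac{\pi(t+x)}2\sin\tfrac{\pi(t-x)}2\bigr|^{-2\alpha^2},
\]
which is not locally integrable if $|\alpha|\ge1/\sqrt2$.

\paragraph{The one-point function.}
For $k=w=1$, the substitution $z=e^{u-\zeta_1}$ turns the integral in \eqref{eq:euc} into the complex beta integral $\int|z|^{-a_1-2}|1-z|^{2a_1}\dd^2z$. Its classical evaluation \cite{DF,Ao} gives, for $2b^2\notin\Z$,
\[
C_{-b}=-\frac\mu\pi\,\frac{\Gamma(b^2)^2\,\Gamma(1-2b^2)}{\Gamma(1-b^2)^2\,\Gamma(2b^2)} .
\]
The pole at $b^2=1/2$ shows that a singularity at $\alpha=-1/(2b)$ does occur.

\subsection{Quantization on a Krein space}

Fix $b>0$ and a countable set $\mathcal Q\subset\R$ of charges. Let $\ma$ be the unital algebra freely generated by symbols $V_\alpha(f)$, with $\alpha\in\mathcal Q$, that are linear in $f\in C_c^\infty(M)$. Its involution is given by $V_\alpha(f)^*=V_\alpha(\bar f)$. For an open set $O$, let $\ma(O)$ be the unital subalgebra generated by the symbols with $f$ supported in $O$. A partition of unity shows that this net is additive: if the $O_i$ form an open cover of $O$, with $O_i\subset O$, then the $\ma(O_i)$ generate $\ma(O)$. Define
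\[
\omega(1)=1,\qquad\omega(V_{\alpha_1}(f_1)\cdots V_{\alpha_k}(f_k))=W_\ba(f_1\otimes\dots\otimes f_k).
\]
Let $\mh_0$ be the quotient of $\ma$ by the left ideal $\{B:\omega(A^*B)=0\text{ for all }A\}$, and let $\Omega$ be the class of $1$.

Suppose that $b<1/\sqrt2$ and $\mathcal Q=b\Z\cap(-1/\sqrt2,1/\sqrt2)$. Then all $C^{\mathrm L}_\ba$ are locally integrable by \cite[Theorem 2.4]{C}. So by Theorem~\ref{thm:main}(2), our $\omega$ and $\mh_0$ are those of \cite{C}, and the results below apply to the theory constructed there.

A Krein space is a Hilbert space together with a form $(u,v)=\langle u,Jv\rangle$, where $J=J^*=J^{-1}$. Let $\mathcal G$ be the additive group generated by $\mathcal Q$ and $b$, and put
\[
\Sigma_\ell=\{\pi(2q^2+|\ell|+2n):\ q\in\mathcal G,\ n\in\N\}.
\]

\begin{thm}[Quantization]\label{thm:krein}
There is a separable Krein space $\mk$ that contains $\mh_0$ as a dense subspace, with $(A\Omega,B\Omega)=\omega(A^*B)$, and has the following properties.
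\begin{enumerate}
\item Each $A\in\ma$ acts on $\mh_0$ as a closable operator, with $(Au,v)=(u,A^*v)$. Operators localized in spacelike separated open sets commute on $\mh_0$.
\item The translations extend from $\mh_0$ to a strongly continuous group $U(t,y)$ on $\mk$ that preserves $\Omega$ and the form. Moreover, $\|U(t,y)\|\le e^{\sqrt{|t|}}$.
\item Write $U(t,0)=e^{-\i tH}$. Then $H=JH^*J$, and the spectrum of $H$ lies in the closure of $\bigcup_\ell\Sigma_\ell$. On the subspace $\mk_\ell$ where $U(0,y)=e^{-\i\pi\ell y}$, the spectrum lies in $\overline{\Sigma_\ell}\subset[\pi|\ell|,\infty)$.
\item If $\mathcal Q=b\Z$, the spectrum of $H$ equals $\{\pi(2b^2n^2+N):n,N\in\N\}$.
\item For every nonempty open $O\subset M$, the space $\ma(O)\Omega$ is dense in $\mk$.
\end{enumerate}
\end{thm}

\begin{prop}[Indefiniteness]\label{prop:indef}
If $\mathcal Q$ contains $\alpha$ and $-\alpha$ for some $\alpha>0$, then $(u,u)$ takes both signs on $\mh_0$.
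\end{prop}

In particular, \cite[Proposition 2.8]{C} holds for all $b<1/\sqrt2$. Both results are proved in \S\ref{sec:quant}.

\subsection{What remains open}

We do not prove the time-slice property or uniqueness of the vacuum, and we do not claim that $H$ is diagonalizable. The Hilbert norm on $\mk$ depends on choices, although $\mh_0$ and its form do not. Charges with $\Re\alpha\le-1/(2b)$ are defined through \eqref{eq:ren}; we do not derive them from a cutoff theory. Finally, the zero mode prescriptions of \cite{C26,UGRS}, which give nonzero correlators for noninteger $w$, are not treated.

\section{Analytic continuation}\label{sec:cont}

We prove Theorem~\ref{thm:cont} by moving $u$ and $\bar u$ with two independent diffeomorphisms. Let $d(\zeta)=\min\{1,\operatorname{dist}(\zeta,2\pi\i\Z)\}$. We use three elementary facts, in which the constants are universal.
\begin{enumerate}
\item[(S1)] $|\sh\zeta|$ is comparable to $d(\zeta)e^{|\Re\zeta|/2}$.
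\item[(S2)] On a disc of radius at most $1$ that contains no zero of $\sh$, a continuous argument of $\sh$ has bounded oscillation.
\item[(S3)] $\log(\sh\zeta/\zeta)$ is bounded and holomorphic for $|\zeta|\le1$.
\end{enumerate}

\subsection{Screening charges near an insertion}

The following lemma, proved in the appendix, accounts for all poles.

\begin{lmm}\label{lem:coll}
Let $n\le w$, and assign to each $l\le n$ a label $j(l)\in\{1,\dots,k\}$. Let $\Psi(\xi,\tilde\xi)$ be bounded and holomorphic on the unit polydisc of $\C^{2n}$. For $\Re a_j>-1$ and $\Re\gamma>0$ put
\[
I=\int_{|\xi_l|<1}\prod_l|\xi_l|^{2a_{j(l)}}\prod_{l<l',\ j(l)=j(l')}|\xi_l-\xi_{l'}|^{2\gamma}\ \Psi(\xi,\bar\xi)\prod_l\dd^2\xi_l .
\]
Then $I/\Pi$ extends holomorphically to $\{\Re\gamma>0\}$, and $|I/\Pi|\le K\sup|\Psi|$ on each compact subset. If $\Psi$ depends holomorphically and locally boundedly on $(a,\gamma)$ and on further variables, the extension is jointly holomorphic.
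\end{lmm}

\subsection{Deforming the cylinder}

Fix a Euclidean point $(p,\bar p)\in X_k$. Choose radii $\rho_j\le1/4$ so that the closed discs $|u-p_j|\le2\rho_j$ are disjoint in $\mathcal C$. A \emph{frame} is a pair
\[
Z(u)=u+f(u),\qquad\tilde Z(u)=\bar u+\tilde f(u),\qquad f,\tilde f\in C_c^\infty(\mathcal C,\C),
\]
such that $f,\tilde f$ are constant on each of these discs, and $Z,\tilde Z$ induce diffeomorphisms of $\mathcal C$. Its \emph{position} is the point of $X_k$ given by $\zeta_j=Z(p_j)$ and $\tilde\zeta_j=\tilde Z(p_j)$.

Each frame will come with a piecewise smooth path of frames $(Z_s,\tilde Z_s)$ leading to it from $(u,\bar u)$, with supports in a fixed compact set. For distinct $u,v\in\mathcal C$, let $L_s(u,v)$ be the logarithm of
\[
\sh(Z_s(u)-Z_s(v))\,\sh(\tilde Z_s(u)-\tilde Z_s(v))
\]
that is real at $s=0$ and continuous in $s$. The product is well defined on $\mathcal C^2$, since a period changes the sign of both factors. The maps $Z_s,\tilde Z_s$ are uniformly bi-Lipschitz on $\mathcal C$, and their $s$-derivatives are bounded and Lipschitz. Hence $\partial_sL_s$ is bounded, and so is $L_s-L_0$. Writing $L$ for the value at the end of the path, define
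\begin{multline}\label{eq:frame}
C[Z,\tilde Z]=\frac{(-\mu)^w}{\pi^{2w}w!}\exp\Bigl(\sum_{i<j}\frac{a_ia_j}\gamma L(p_i,p_j)\Bigr)\\
\cdot\int_{\mathcal C^w}\exp\Bigl(\sum_{j,l}a_jL(u_l,p_j)+\gamma\sum_{l<l'}L(u_l,u_{l'})\Bigr)\prod_l\frac\i2\,\dd Z(u_l)\wedge\dd\tilde Z(u_l).
\end{multline}
By (S1), the integrand is bounded by $K\prod_l\mathfrak m(u_l)$, where
\[
\mathfrak m(u)=e^{-\kappa|\Re u|}\prod_jd(u-p_j)^{2\Re a_j}.
\]
So the integral converges on $\mathcal P_0$.

Fix real functions $\chi_j\in C_c^\infty(\mathcal C)$, equal to $1$ on the $j$th disc and to $0$ on the others. For small $z,\tilde z\in\C^k$, the pair
\begin{equation}\label{eq:pert}
\Bigl(Z+\sum_jz_j\chi_j,\ \tilde Z+\sum_j\tilde z_j\chi_j\Bigr)
\end{equation}
is again a frame. We join it to $(Z,\tilde Z)$ by a straight segment.

\begin{lmm}\label{lem:hol}
The quantity \eqref{eq:frame} for the frame \eqref{eq:pert}, divided by $\Pi$, extends to a holomorphic function of $(a,\gamma)\in\mathcal P$ and small $(z,\tilde z)$.
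\end{lmm}

\begin{proof}
We write the proof for $z=\tilde z=0$. Everything in it is holomorphic in $(z,\tilde z)$, with locally uniform bounds.

Let $D_j=\{|u-p_j|<\rho_j\}$. Split the integral according to which $D_j$, if any, contains each $u_l$. If $u_l=p_j+\rho_j\xi_l\in D_j$, put
\[
U_l=\zeta_j+\rho_j\xi_l,\qquad\tilde U_l=\tilde\zeta_j+\rho_j\tilde\xi_l,
\]
where $\tilde\xi_l=\bar\xi_l$ on the domain of integration. Call the other variables exterior, and for them put $U_l=Z(u_l)$ and $\tilde U_l=\tilde Z(u_l)$.

Within $D_j$ we have $L=L_0$, and the area form is $\rho_j^2\,\dd^2\xi_l$. Consider a factor that links two points of $D_j$, one of which may be $p_j$. By (S3), it is the product of the corresponding factor in Lemma~\ref{lem:coll}, the number $\rho_j^{2a_j}$ or $\rho_j^{2\gamma}$, and a bounded holomorphic function of $(\xi,\tilde\xi)$.

Every other factor is a power of $\sh(U-U')\sh(\tilde U-\tilde U')$, for two points that do not lie in the same $D_j$. The maps $Z,\tilde Z$ are injective and translate the discs. So neither $\sh$ vanishes when $\xi$ and $\tilde\xi$ vary independently in the unit polydisc, and
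\begin{equation}\label{eq:away}
d(U_l-\zeta_j)\ge\rho_j,\qquad d(\tilde U_l-\tilde\zeta_j)\ge\rho_j\qquad\text{if }u_l\notin D_j.
\end{equation}
These factors thus extend holomorphically to the polydisc. By (S2), the imaginary parts of the logarithms change by a bounded amount in this extension. By (S1), \eqref{eq:away} and $\Re\gamma>0$, the product of these factors is at most $K\prod e^{-\kappa|\Re u_l|}$, with $l$ running over the exterior variables. Integrating out those variables leaves an integral of the form in Lemma~\ref{lem:coll}, and that lemma completes the proof.
\end{proof}

\begin{lmm}\label{lem:inv}
Along a path of frames with constant position, $C[Z_s,\tilde Z_s]$ is constant.
\end{lmm}

\begin{proof}
By Lemma~\ref{lem:hol}, we may assume $(a,\gamma)\in\mathcal P_0$. The prefactor is constant. Let $\Phi$ be the exponential inside the integral. Locally, it is a holomorphic function of the numbers $Z_s(u_l),\tilde Z_s(u_l)$, with no other dependence on $s$. We may differentiate under the integral because $\partial_sL_s$ is bounded. The derivative is a sum over $l$ of terms in which only $Z_s(u_l)$ and $\tilde Z_s(u_l)$ are varied. With the other variables fixed, the $l$th term is the exact form
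\[
\dd_{u_l}\bigl[\Phi\,(\dot Z_s\,\dd\tilde Z_s-\dot{\tilde Z}_s\,\dd Z_s)\bigr],
\]
where dots denote $s$-derivatives.

Since the position is constant, $\dot Z_s$ and $\dot{\tilde Z}_s$ vanish on the discs. The one-form in brackets therefore has compact support away from the $p_j$. It is bounded, and smooth except at the points $u_{l'}$. The $l$th term is at most $K(1+\sum_{l'\ne l}d(u_l-u_{l'})^{-1})\prod_i\mathfrak m(u_i)$ on this support, so it is integrable. Apply Stokes' theorem in $u_l$ outside small circles around the $u_{l'}$, and shrink the circles. This shows that each term integrates to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cont}}

Take a path of frames $(Z_s,\tilde Z_s)$. For each $s$, Lemma~\ref{lem:hol} gives a holomorphic function $G_s$ of the parameters and of the position of the frame \eqref{eq:pert}. It is defined on the product of $\mathcal P$ with a polydisc around the position of $(Z_s,\tilde Z_s)$. By compactness, the radius can be taken independent of $s$.

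For $s=0$ and $\tilde z=\bar z$, the two maps in \eqref{eq:pert} are complex conjugates and $L$ is real. A change of variables then turns \eqref{eq:frame} into \eqref{eq:euc}. So $G_0$ extends $C/\Pi$ near $(p,\bar p)$. By the identity theorem, these local extensions fit together near the Euclidean points.

Now let $s'$ be close to $s$, and take a position in both polydiscs. If the radius is small, the two frames that define $G_s$ and $G_{s'}$ there lie in a convex $C^1$-neighborhood of $(Z_s,\tilde Z_s)$ consisting of frames. On this neighborhood $L$ is single valued. The segment between the two frames has constant position, so $G_s=G_{s'}$ by Lemma~\ref{lem:inv}. Thus \emph{formula \eqref{eq:frame} gives the analytic continuation of $C$ along the positions of any path of frames}.

It remains to lift a given path $(\zeta(s),\tilde\zeta(s))$ in $X_k$, starting at $(p,\bar p)$, to a path of frames. Choose $\rho\le1/4$ so that $6\rho$ is less than all mutual distances in $\mathcal C$ among the $\zeta_j(s)$, and among the $\tilde\zeta_j(s)$. Let $\chi\in C_c^\infty(\mathcal C)$ equal $1$ within distance $2\rho$ of $0$ and vanish beyond distance $3\rho$. Let $Z_s$ be the flow of the vector field
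\[
U\mapsto\sum_j\dot\zeta_j(s)\,\chi(U-\zeta_j(s)).
\]
It translates the disc of radius $2\rho$ about $p_j$ to the one about $\zeta_j(s)$. Define $\tilde Z_s(u)$ by applying the corresponding flow for $\tilde\zeta(s)$ to $\bar u$. This is the required path of frames.\qed

\section{Lorentzian boundary values}\label{sec:lor}

All assertions are trivial when $w\notin\N$, so in this section $w\in\N$.

\subsection{A bound in the ordered tube}

The point of the next estimate is that $N_r$ does not depend on $w$. The reason is that screening charges repel each other, so only boundedly many of them gain from approaching a given insertion.

\begin{prop}\label{prop:bound}
For real charges and $\ep_1,\dots,\ep_{k-1}\in(0,1]$,
\[
|C_\ba|\le KT^N\prod_r\ep_r^{-N_r},
\]
where $K,N$ do not depend on the points, and $N_r$ depends only on $b,r,\alpha_1,\dots,\alpha_{r+1}$. For complex charges, the same holds with $e^{NT}$ in place of $T^N$.
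\end{prop}

\begin{proof}
We may assume $\eta_1=0$. Put $p_j=\pi(\eta_j+\i x_j)$ and $\rho_j=\frac14\min\{\ep_{j-1},\ep_j\}$, where $\ep_0=\ep_k=1$. Choose a real $\psi\in C_c^\infty(\R)$ that equals $\pi t_j$ within distance $2\rho_j$ of $\pi\eta_j$ for each $j$, and has $\int|\psi'|\le KT$. The shears
\[
Z_s(u)=u+\i s\psi(\Re u),\qquad\tilde Z_s(u)=\bar u+\i s\psi(\Re u),\qquad0\le s\le1,
\]
form a path of frames. Their positions stay in the tube and end at the given point, so \eqref{eq:frame} computes $C$ there. (This is the contour of \cite{C}, flattened near each insertion.) The area form is $(1+\i\psi'(\Re u))\,\dd^2u$. If $\Re u>\Re v$, and $\Delta,\tilde\Delta$ are the increments of $Z,\tilde Z$ from $v$ to $u$, then
\[
L(u,v)=\tfrac12(\Delta+\tilde\Delta)+\log(1-e^{-\Delta})+\log(1-e^{-\tilde\Delta})
\]
with principal logarithms. Hence $|\Im L|\le KT$.

In \eqref{eq:ren}, take $\delta=\delta_0/T$ with $\delta_0$ small and fixed. On this torus of parameters,
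\[
\kappa\ge\gamma/2,\qquad|\Pi|\le KT^{kw},\qquad|a_j|\le A_j:=2b|\alpha_j|+1.
\]
For real charges, all exponents have imaginary part at most $K/T$. So $\Im L$ affects the modulus of each factor only by a bounded multiple. For complex charges, the multiple is at most $e^{KT}$. This is the only difference between the two cases, and we continue with real charges.

We estimate the function $\Psi$ obtained in the proof of Lemma~\ref{lem:hol}, including in it the powers of the $\rho_j$. Put
\[
d_{jl}=\max\{\rho_j,d(U_l-\zeta_j)\}\in[\rho_j,1],\qquad
Q=\prod_{j,l}d_{jl}^{-A_j}\prod_{l<l'}\ \min_j\,\max\{d_{jl},d_{jl'}\}^\gamma,
\]
and define $\tilde Q$ in the same way from $\tilde U_l,\tilde\zeta_j$. We have $d_{jl}=\rho_j$ if $u_l\in D_j$, and $d_{jl}=d(U_l-\zeta_j)$ otherwise, by \eqref{eq:away}. For every $j$, the triangle inequality gives $d(U_l-U_{l'})\le2\max\{d_{jl},d_{jl'}\}$. If $u_l\in D_i$, then also $\rho_i\le d_{jl}$ for every $j$. By (S1), the product of the factors that enter $\Psi$ is therefore at most
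\[
KQ\tilde Q\prod_le^{-\kappa|\Re u_l|}.
\]

For numbers $y_j\in(0,1]$ we have $\min_jy_j\le\prod_jy_j^{2^{-j}}$. Thus $Q\le\prod_jQ_j$, where
\[
Q_j=\prod_ld_{jl}^{-A_j}\prod_{l<l'}\max\{d_{jl},d_{jl'}\}^{2^{-j}\gamma}.
\]
Fix $j$ and relabel so that $d_{j1}\le\dots\le d_{jw}$. Then
\[
Q_j=\prod_ld_{jl}^{-A_j+(l-1)2^{-j}\gamma}\le\rho_j^{-B_j},\qquad B_j:=A_j(1+2^jA_j/\gamma),
\]
since at most $1+2^jA_j/\gamma$ of the exponents are negative. The same argument applies to $\tilde Q$. Each exterior variable contributes $\int e^{-\kappa|\Re u|}|1+\i\psi'|\,\dd^2u\le KT$. By Lemma~\ref{lem:coll}, the continued integral in \eqref{eq:frame} is at most $KT^{kw+w}\prod_j\rho_j^{-2B_j}$.

In the prefactor, the pair $i<j$ contributes at most $K\ep_{j-1}^{-2A_iA_j/\gamma}$. Since $\rho_j\ge\ep_{j-1}\ep_j/4$, we may take for $N_r$ the least integer above
\[
2B_r+2B_{r+1}+2A_{r+1}(A_1+\dots+A_r)/\gamma.\qedhere
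\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:bv}

The passage from a polynomial bound to a boundary value is standard \cite{SW}, but we need to keep track of the orders. Let $G_f(\ep_1,\dots,\ep_{k-1})$ be the integral in part (1). Holomorphy, translation invariance and integration by parts give $\partial_{\ep_r}G_f=G_{\i\nabla_rf}$, for either choice of $\nabla_r$. In each variable $\ep_r$, apply Taylor's formula with $n=N_r$:
\begin{equation}\label{eq:taylor}
G(\ep)=\sum_{m=0}^n\frac{(\ep-1)^m}{m!}G^{(m)}(1)-\int_\ep^1\frac{(\ep-y)^n}{n!}G^{(n+1)}(y)\,\dd y .
\end{equation}
Here $|\ep-y|^n\le y^n$, which cancels the singular factor in Proposition~\ref{prop:bound}. By dominated convergence, $G_f$ extends continuously to the closed cube $[0,1]^{k-1}$. It is bounded there by the right side of \eqref{eq:order}, with $e^{NT}$ replacing $T^N$ for complex charges. This proves (1) and (3).

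A Lorentzian configuration off the light cones is a point of $X_k$ on the boundary of the convex tube. By Theorem~\ref{thm:cont}, $C_\ba$ extends holomorphically to a neighborhood of it. This gives the first statement of (2).

Suppose now that $C^{\mathrm L}_\ba$ is locally integrable. Foliate $M^k$ by the lines $s\mapsto(t_j+js,x_j)_{j\le k}$. Each line meets the light cones in a discrete set, and $C^{\mathrm L}_\ba$ is locally integrable on almost every line. Fix such a line, and let $h(\lambda)$ be the value of $C_\ba$ at $\tau_j=\i t_j+j\lambda$, for $\Re\lambda>0$. By Proposition~\ref{prop:bound} and \eqref{eq:taylor}, $h(\ep+\i s)$ converges to a distribution $h_0$ in $s$ as $\ep\downarrow0$. The difference $h_0-C^{\mathrm L}_\ba$ has discrete support.

Let $\chi$ be a test function that equals $1$ near one point $s_0$ of this discrete set and vanishes near the others. Then
\[
\langle h_0-C^{\mathrm L}_\ba,\ \chi(s)e^{-\i\xi s}\rangle=e^{-\i\xi s_0}P(\xi)
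\]
for a polynomial $P$. Let $\xi\to+\infty$. The term with $C^{\mathrm L}_\ba$ tends to zero by the Riemann--Lebesgue lemma. So does the term with $h_0$, by \eqref{eq:taylor} applied to $h(\lambda)e^{-\xi\lambda}$ and dominated convergence. Thus $P=0$, and $h_0=C^{\mathrm L}_\ba$ on the line.

Finally, \eqref{eq:taylor} bounds the integral of $h(\ep+\i s)f$ along a line, uniformly in $\ep$ and in the line. Integrating over the lines and using dominated convergence gives $W_\ba(f)=\int C^{\mathrm L}_\ba f$.\qed

\subsection{Proof of Theorem \ref{thm:loc}}\label{sec:loc}

Spacelike separation means that, for a suitable representative of $x_{p+1}-x_p$,
\[
|t_{p+1}-t_p|<x_{p+1}-x_p<2-|t_{p+1}-t_p|.
\]
Let $Y$ be the set of configurations with real $x_j$ that satisfy these inequalities and have $\eta_i<\eta_j$ for all $i<j$ other than $(i,j)=(p,p+1)$. It is convex. It lies in $X_k$, because
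\[
\Im(\zeta_{p+1}-\zeta_p)\in(0,2\pi),\qquad\Im(\tilde\zeta_{p+1}-\tilde\zeta_p)\in(-2\pi,0).
\]
Its Euclidean points also form a convex set. So the Euclidean correlator has a single-valued continuation $C_Y$ to $Y$. Its value at any point is reached from a Euclidean point by scaling up the $t_j$ from zero.

The Euclidean correlator is symmetric under permutations of the insertions. This is clear on $\mathcal P_0$, and it survives continuation in the parameters and the average \eqref{eq:ren}. Hence $C_Y=C_\ba$ where $\eta_p<\eta_{p+1}$, while $C_Y$ equals $C_{\ba'}$ with the two arguments exchanged where $\eta_p>\eta_{p+1}$. Since $C_Y$ is continuous, the functions $G_f$ for $\ba$ and $G_{f'}$ for $\ba'$ agree when $\ep_p=0$ and the other $\ep_r$ are positive. Both are continuous on the closed cube, so they agree at the origin.\qed

\subsection{Proof of Theorem \ref{thm:spec}}\label{sec:spec}

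We express the spectral restriction as a convolution equation with a compactly supported kernel, because such an equation survives analytic continuation.

Fix $r$, $\ell$ and a point of the tube. For $j\le r$, replace $(\tau_j,x_j)$ by $(\tau_j-\sigma/\pi,x_j-\vartheta/\pi)$, and call the resulting correlator $C(\sigma,\vartheta)$. The function
\[
F(\sigma)=\frac1{2\pi}\int_0^{2\pi}C(\sigma,\vartheta)e^{\i\ell\vartheta}\,\dd\vartheta
\]
is holomorphic on a neighborhood of $\{\Re\sigma\ge0\}$. For $\beta\in\C$ define
\[
(S_\beta F)(\sigma)=\int_0^\pi e^{\i\beta v}F(\sigma+\i v)\,\dd v .
\]
This operator multiplies $e^{-E\sigma}$ by $\int_0^\pi e^{\i(\beta-E)v}\dd v$, which vanishes exactly when $E-\beta\in2\Z\setminus\{0\}$. For $0\le m\le w$ put
\[
e_m=-\frac1\gamma\Bigl(\sum_{j\le r}a_j+m\gamma\Bigr)\Bigl(\sum_{j>r}a_j+(w-m)\gamma\Bigr).
\]
At the physical parameters, $e_m=2(\alpha_1+\dots+\alpha_r+mb)^2$.

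\begin{lmm}\label{lem:ann}
Let $\nu_0,\dots,\nu_w$ be positive integers, and let $S=\prod_{m=0}^wS_{e_m+|\ell|-2\nu_m}$. Then $S(F/\Pi)=0$ for all parameters in $\mathcal P$.
\end{lmm}

\begin{proof}
The differences $e_m-e_{m'}$ are nonconstant linear functions of $(a,\gamma)$. By the identity theorem, we may therefore assume that the parameters are real and in $\mathcal P_0$, that no two $e_m$ differ by an integer, and that the point is Euclidean with $\eta_r<0<\eta_{r+1}$.

Take $\sigma>0$ and cut $\mathcal C$ at $\Re u=-\sigma$ and at $\Re u=0$. Consider the part of \eqref{eq:euc} with $m$ screening charges in the left piece and $n$ in the middle piece. The real parts of the latter divide $[-\sigma,0]$ into intervals of lengths $y_0\sigma,\dots,y_n\sigma$, where $y$ lies in the standard simplex $\Delta_n$. Shift the left variables by $\sigma+\i\vartheta$, so that their domain is fixed.

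Give weight $a_j$ to the $j$th insertion and weight $\gamma$ to each screening charge. Two points of weights $c,c'$ with $\Re u<\Re u'$ contribute
\[
e^{cc'\Re(u'-u)/\gamma}\,(1-e^{u-u'})^{cc'/\gamma}\,(1-e^{\bar u-\bar u'})^{cc'/\gamma}.
\]
In the product of the first factors, the $i$th interval contributes $e^{-e_{m+i}y_i\sigma}$.

Put $q_i=e^{-y_i\sigma}$. Unless both points lie in the left piece or both lie in the right piece, $e^{u-u'}=zq_i\cdots q_{i'}$, with one $q$ for each interval between them. The number $z$ does not depend on $\sigma$ or $y$, and $|z|\le1$. If one of the points is an insertion, $|z|$ is bounded away from $1$. Otherwise the exponent is $\gamma>0$. In $e^{\bar u-\bar u'}$, replace the $q_i$ by independent variables $\tilde q_i$. These binomial factors are then bounded and holomorphic for $(q,\tilde q)$ in the unit polydisc. The factors not yet accounted for are independent of $\sigma$ and $y$, and are bounded by $K\prod\mathfrak m(u_l)$ over the left and right variables.

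Integrate over the left and right variables, over the angles of the middle variables, and over $\vartheta$ against $e^{\i\ell\vartheta}$. This gives bounded holomorphic functions $B_{m,n}(q,\tilde q)$ on the polydisc such that
\begin{equation}\label{eq:simplex}
F(\sigma)=\sum_{m+n\le w}\sigma^n\int_{\Delta_n}e^{-\sigma\sum_iy_ie_{m+i}}\,B_{m,n}(q,q)\,\dd y_1\cdots\dd y_n .
\end{equation}
Both sides are holomorphic, so this holds for $\Re\sigma>0$.

Replacing $(q_i,\tilde q_i)$ by $(e^{\i\theta}q_i,e^{-\i\theta}\tilde q_i)$ has the same effect as rotating all points to the left of the $i$th interval by $\theta$. After the angular integrations, this multiplies $B_{m,n}$ by $e^{\i\ell\theta}$. So in each Taylor monomial of $B_{m,n}$, the degrees in $q_i$ and $\tilde q_i$ differ by $\ell$, for every $i$. Their sum then lies in $|\ell|+2\N$. Such a monomial contributes to \eqref{eq:simplex} a multiple of
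\[
\sigma^n\int_{\Delta_n}e^{-\sigma\sum_iy_iE_i}\,\dd y=\sum_{i=0}^n\frac{e^{-\sigma E_i}}{\prod_{i'\ne i}(E_{i'}-E_i)},\qquad E_i\in e_{m+i}+|\ell|+2\N,
\]
where the $E_i$ are distinct. The operator $S$ annihilates each of these exponentials.

For $0<\varrho<1$, the Taylor series of $B_{m,n}(\varrho q,\varrho\tilde q)$ converges uniformly on the polydisc. So $S$ annihilates \eqref{eq:simplex} with this function in place of $B_{m,n}$. Now let $\varrho\uparrow1$ and use bounded convergence.
\end{proof}

Fix $\gamma=2b^2$. Expand $S$ and the holomorphic function $\prod_j(a_j-2b\alpha_j)^wF$ in powers of $a-2b\ba$, with coefficients $S^{(\mathbf n)}$ and $F^{(\mathbf n)}$. By the lemma,
\[
S^{(\mathbf 0)}F^{(\mathbf n)}=-\sum_{\mathbf n'\le\mathbf n,\ \mathbf n'\ne\mathbf n}S^{(\mathbf n-\mathbf n')}F^{(\mathbf n')}.
\]
The operators are convolutions, so they commute, and induction gives $(S^{(\mathbf 0)})^{|\mathbf n|+1}F^{(\mathbf n)}=0$. The coefficient that corresponds to $C_\ba$ is $F_\ba:=F^{(w,\dots,w)}$.

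By translation invariance, $h_\ell(t)$ is the limit of $\int F_\ba(\i\pi t)f$ as the $\ep_r$ tend to zero. By \S\ref{sec:bv}, these integrals are bounded by a polynomial in $t$, uniformly in the $\ep_r$. The convolution equation therefore passes to $h_\ell$. Taking Fourier transforms,
\[
\prod_{m=0}^w\Bigl(\int_0^\pi e^{\i(e_m+|\ell|-2\nu_m-E/\pi)v}\,\dd v\Bigr)^{kw+1}\,\hat h_\ell(E)=0 .
\]
Suppose that $E$ is not in \eqref{eq:set}. If $e_m+|\ell|-E/\pi$ is an even integer, then it is positive, and we choose $2\nu_m$ equal to it. Otherwise we take $\nu_m=1$. The product is then nonzero at $E$, so $E$ is not in the support of $\hat h_\ell$.\qed

\section{Quantization}\label{sec:quant}

In this section all charges are real. We prove Theorem~\ref{thm:krein} and Proposition~\ref{prop:indef}.

\subsection{Hermiticity and indefiniteness}

At Euclidean points, $C$ is invariant under permutations of the insertions and under time reflection. Conjugating the parameters conjugates $C$. These identities hold on $\mathcal P_0$, and hence on $\mathcal P$. By \eqref{eq:ren} and the identity theorem in the times,
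\[
\overline{C_{\alpha_1,\dots,\alpha_k}(\tau_1,x_1;\dots;\tau_k,x_k)}=C_{\alpha_k,\dots,\alpha_1}(-\bar\tau_k,x_k;\dots;-\bar\tau_1,x_1)
\]
on the tube, as in \cite[\S5.2]{C}. Taking boundary values gives $\omega(A^*)=\overline{\omega(A)}$. Thus $(A\Omega,B\Omega)=\omega(A^*B)$ is a nondegenerate Hermitian form on $\mh_0$.

\begin{proof}[Proof of Proposition~\ref{prop:indef}]
By \eqref{eq:two}, there are vectors $u=V_{-\alpha}(f)\Omega$ and $v=V_\alpha(g)\Omega$ with $(u,v)=1$. The pair $(\alpha,\alpha)$ has negative screening number, so $(v,v)=0$. For real $c$ we get $(u+cv,u+cv)=(u,u)+2c$, which takes both signs.
\end{proof}

\subsection{Construction of the state space}

Enumerate the finite sequences of charges in $\mathcal Q$, starting with the empty one. Then $\ma=\bigoplus_{i\ge1}\ma_i$, where $\ma_i$ is spanned by the monomials with the $i$th sequence. If that sequence has length $n$, we view $\ma_i$ as a subspace of $C_c^\infty(M^n)$, and put
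\[
\|f\|_s^2=\sum_{|\mathbf m|\le s}\int_{M^n}|\partial_t^{\mathbf m}f|^2\,e^{2\sqrt{\max_j|t_j|}}\,\dd t\,\dd x .
\]
On $\ma_1=\C$ we use the absolute value.

Let $i\le j$, $f\in\ma_i$ and $g\in\ma_j$. Apply \eqref{eq:order} to $\omega(f^*g)$, in which the first $n$ points belong to $f$. For $r<n$, take the form of $\nabla_r$ that acts on the first $r$ points. For $r\ge n$, take the other form. Then only the $\nabla_r$ with $r<n$ act on $f$, and for these $r$ the number $N_r$ is determined by $i$. The Cauchy--Schwarz inequality gives
\[
|\omega(f^*g)|\le K_{ij}\|f\|_{s_i}\|g\|_{s_{ij}}\qquad(i\le j),
\]
where $s_i$ does not depend on $j$. Put
\[
s_j'=\max\{s_j,s_{1j},\dots,s_{jj}\},\qquad c_j=2^j\max\{1,K_{1j},\dots,K_{jj}\}.
\]
Using Hermiticity when $i>j$, we obtain for all $i,j$
\[
|\omega(f^*g)|\le2^{-i-j}\,c_i\|f\|_{s_i'}\,c_j\|g\|_{s_j'} .
\]

Let $\mathcal X$ be the completion of $\ma$ for the norm $\|\sum_if_i\|^2=\sum_ic_i^2\|f_i\|_{s_i'}^2$. It is a separable Hilbert space, and $|\omega(A^*B)|\le\|A\|\,\|B\|$. So $\omega(A^*B)=\langle A,GB\rangle_{\mathcal X}$ for a self-adjoint contraction $G$. Let $\mk$ be the completion of $\mathcal X/\ker G$ for the norm $\||G|^{1/2}x\|$, and let $J$ be induced by the sign of $G$. This is a separable Krein space. Since $\ma$ is dense in $\mathcal X$, the ideal that defines $\mh_0$ is $\ma\cap\ker G$. Thus $\mh_0$ is a dense subspace of $\mk$, with the correct form.

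The identity $(Au,v)=(u,A^*v)$ is immediate. It shows that $A$ has a densely defined adjoint, and so is closable. Repeated use of Theorem~\ref{thm:loc} gives $\omega(XABY)=\omega(XBAY)$ for all $X,Y\in\ma$, whenever $A$ and $B$ are localized in spacelike separated sets. This proves part (1).

\subsection{Translations and the Hamiltonian}

Translating test functions gives a strongly continuous group $U(t,y)$ on $\mathcal X$. Both $U=U(t,y)$ and its inverse have norm at most $c=e^{\sqrt{|t|}}$. Invariance of $\omega$ gives $GU=(U^{-1})^*G$, and hence $U^*G^2U\le c^2G^2$.

Hansen's inequality \cite{Ha} states that $R^*P^{1/2}R\le(R^*PR)^{1/2}$ for a bounded $P\ge0$ and a contraction $R$. Take $P=G^2$ and $R=U/c$. Since the square root is operator monotone, we get $U^*|G|U\le c^2|G|$. So $U$ induces an operator of norm at most $c$ on $\mk$. Strong continuity passes from $\mathcal X$ to $\mk$ by density and this bound. This proves (2).

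Since $JU(t,0)^*J=U(-t,0)$, the generator satisfies $JH^*J=H$. The group grows subexponentially in both directions, so the spectrum of $H$ is real. The operator
\[
P_\ell=\frac12\int_{-1}^1e^{\i\pi\ell y}U(0,y)\,\dd y
\]
is a bounded projection onto $\mk_\ell$ that commutes with the group. For $u,v\in\mh_0$, Theorem~\ref{thm:spec} shows that the Fourier transform of $(u,U(t,0)P_\ell v)$ is supported in $\Sigma_\ell$. (Terms in which one vector is $\Omega$ contribute only at $E=0$ and $\ell=0$.)

Let $\lambda\in\R$ with $\operatorname{dist}(\lambda,\Sigma_\ell)>\delta>0$, and let $\varphi$ be the function from Lemma~\ref{lem:band}(1) for this $\delta$. The integral
\begin{equation}\label{eq:zero}
\int\varphi(t)e^{\i\lambda t}U(t,0)\,\dd t
\end{equation}
is a bounded operator. Its product with $P_\ell$ has zero matrix elements on $\mh_0$, so it vanishes on $\mk_\ell$. Put
\[
g(t)=1_{\{t>0\}}-\int_{-\infty}^t\varphi,\qquad R=\i\int g(t)e^{\i\lambda t}U(t,0)\,\dd t .
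\]
The operator $R$ is bounded and commutes with the group. The derivative of $g$ is the point mass at $0$ minus $\varphi$. So integration by parts gives $R(H-\lambda)v=v$ for $v\in\mk_\ell$ in the domain of $H$. Since $H$ is closed and densely defined, $R$ is the inverse of $H-\lambda$ on $\mk_\ell$.

If $\lambda$ is at distance more than $\delta$ from every $\Sigma_\ell$, then \eqref{eq:zero} vanishes on all $\mk_\ell$. Their span is dense by Fej\'er's theorem, so the same argument applies on $\mk$. This proves (3).

For (4), one inclusion follows from (3). For the other, we use correlators with $w=0$. These are products of binomials, and so expand as in \eqref{eq:two} with polynomially bounded coefficients. The corresponding matrix elements are absolutely convergent sums $(u,U(t,0)v)=\sum_Ec_Ee^{-\i Et}$ over a discrete set. For nonreal $\lambda$,
\[
(u,(H-\lambda)^{-1}v)=\sum_E\frac{c_E}{E-\lambda},
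\]
so each $E$ with $c_E\ne0$ is in the spectrum. By \eqref{eq:two} with $\alpha=nb$, this includes $\pi(2b^2n^2+N)$ for $n\ne0$.

For $n=0$, take the charges $(-b,b,-b,b)$ and translate the last two points. Apart from the factor $e^{-2\pi b^2(\tau_2-\tau_1+\tau_4-\tau_3)}$, the correlator is a power series in the variables $e^{\zeta_r-\zeta_{r+1}}$ and $e^{\tilde\zeta_r-\tilde\zeta_{r+1}}$. The monomial $e^{N(\zeta_2-\zeta_3)}$ has coefficient $(2b^2)_N/N!\ne0$. Hence $c_{\pi N}\ne0$ for suitable test functions. This proves (4).

\subsection{The Reeh--Schlieder property}

We adapt the classical argument \cite{RS,SW} to subexponential growth. In the notation of Theorem~\ref{thm:spec},
\[
W_\ba(f_{s,\pm s})=\sum_\ell h_\ell(s)e^{\mp\i\pi\ell s}.
\]
Integration by parts in $y$ and \eqref{eq:order} give $|h_\ell(s)|\le K(1+|s|)^N(1+|\ell|)^{-2}$. Each $\hat h_\ell$ is supported in $[\pi|\ell|,\infty)$. So the Fourier transform of the sum is supported in $[0,\infty)$.

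Let $z\in\mk$ satisfy $(z,A\Omega)=0$ for all $A\in\ma(O)$. Take $f_1,\dots,f_n\in C_c^\infty(O)$ and charges $\alpha_1,\dots,\alpha_n\in\mathcal Q$. For real numbers $s_r^\pm$, let $g_j$ be the translate of $f_j$ by $\sum_{r\le j}\{s_r^+(1,1)+s_r^-(1,-1)\}$. The function
\[
\Theta(s_1^+,s_1^-,\dots,s_n^+,s_n^-)=(z,V_{\alpha_1}(g_1)\cdots V_{\alpha_n}(g_n)\Omega)
\]
vanishes near the origin.

Vary one of its arguments $s$, keeping the others fixed. This translates a final block of the factors in a null direction, and the vector on the right has norm at most $Ke^{\sqrt{|s|}}$. If $z$ is replaced by an element of $\mh_0$, we get a polynomially bounded function of $s$ whose Fourier transform is supported in $[0,\infty)$. Since $\mh_0$ is dense, Lemma~\ref{lem:band}(2) applies to $\Theta$ in each variable. Using it for one variable after another gives $\Theta\equiv0$.

Every test function is a finite sum of translates of elements of $C_c^\infty(O)$. Thus $(z,v)=0$ for all $v\in\mh_0$, and so $z=0$. Since $J$ is invertible, $\ma(O)\Omega$ is dense. This proves (5) and completes the proof of Theorem~\ref{thm:krein}.\qed

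\appendix
\section{Auxiliary lemmas}

\subsection{Proof of Lemma \ref{lem:coll}}

Split the integral according to the order of the moduli among the variables with each label. Consider one label $j$, and rename its variables so that $|\xi_1|<\dots<|\xi_m|<1$. Write
\[
\xi_l=r_lr_{l+1}\cdots r_m\,e^{\i\theta_l},\qquad0<r_l<1 .
\]
The measure and the explicit factors for this label become
\[
\prod_{l=1}^mr_l^{2\lambda_l(a_j,\gamma)-1}\,\dd r_l\,\dd\theta_l\ \prod_{l<l'}\prod_\pm\bigl(1-r_l\cdots r_{l'-1}e^{\pm\i(\theta_l-\theta_{l'})}\bigr)^\gamma .
\]
Do this for every label. Multiply the binomial factors by $\Psi$, with $\tilde\xi_l=r_l\cdots r_me^{-\i\theta_l}$, and integrate over all angles. Since $\Re\gamma>0$, the result $B(r)$ is holomorphic for complex $r$ in the unit polydisc, and $|B|\le K\sup|\Psi|$. It is even in each $r_l$, because changing the sign of $r_l$ has the same effect as adding $\pi$ to $\theta_1,\dots,\theta_l$.

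For an even bounded holomorphic function $B(r)=\sum_nB_nr^{2n}$ of one variable, and $\Re\lambda>0$,
\[
\frac1{\Gamma(\lambda)}\int_0^1r^{2\lambda-1}B(r)\,\dd r
=\sum_{n\ge0}\frac{4^{-\lambda-n}B_n}{2(\lambda+n)\Gamma(\lambda)}+\frac1{\Gamma(\lambda)}\int_{1/2}^1r^{2\lambda-1}B(r)\,\dd r .
\]
We have $|B_n|\le\sup|B|$. The functions $1/((\lambda+n)\Gamma(\lambda))$ are entire, and bounded on compact sets uniformly in $n$. So the right side is entire in $\lambda$, is at most $K\sup|B|$ on compact sets, and preserves holomorphic dependence on other variables. Apply this to each $r_l$ in turn. The remaining factors of $1/\Pi$ are entire, and the lemma follows.\qed

\subsection{Functions of subexponential growth}

The following facts are classical.

\begin{lmm}\label{lem:band}
\begin{enumerate}
\item For each $\delta>0$ there is a real analytic Schwartz function $\varphi$ with $\int\varphi=1$, with $\hat\varphi$ supported in $[-\delta,\delta]$, and with $|\varphi(t)|\le Ke^{-c|t|^{2/3}}$ for some $c>0$.
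\item Let $h_n$ be continuous polynomially bounded functions with $\hat h_n$ supported in $[0,\infty)$, and suppose that $\sup_t|h_n(t)-h(t)|e^{-\sqrt{|t|}}\to0$. If $h$ vanishes on a nonempty open interval, then $h\equiv0$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $c_n$ be proportional to $n^{-3/2}$, with $2\sum_nc_n=\delta$. Take $\varphi$ proportional to $\prod_{n\ge1}(\sin(c_nt)/c_nt)^2$. This function is entire, and its Fourier transform is supported in $[-\delta,\delta]$. For large real $t$, the number of $n$ with $c_n|t|\ge2$ is of order $|t|^{2/3}$. Each such factor is at most $1/4$, and all others are at most $1$. This gives the decay. In particular $\hat\varphi$ is smooth, so $\varphi$ is a Schwartz function.

For (2), note that $\varphi h_n\to\varphi h$ in $L^2$. The Fourier transform of $\varphi h$ is therefore supported in $[-\delta,\infty)$. So $e^{-\i\delta t}\varphi(t)h(t)$ is the boundary value of a function in the Hardy space $H^2$ of a half-plane. Such a boundary value vanishes on an interval only if it is zero. The zeros of $\varphi$ are isolated and $h$ is continuous, so $h\equiv0$.
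\end{proof}

\end{document}
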